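\documentclass{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title{Antipodal geodesics: three colors force\\
unboundedly many color changes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
For every $t$ we color the edges of a hypercube with three colors
so that every geodesic between antipodal vertices changes color
more than $t$ times. Hence the multicolor form of the Leader--Long
conjecture is false, and no bound depending only on the number of
colors can repair it. We deduce that, for antipodal paths of
unrestricted length, the number of changes that $r$ colors can
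force is superlinear in $r$.
\end{abstract}

\section{Introduction}

Let $Q_n$ be the graph on $\{0,1\}^n$ whose edges join vectors at
Hamming distance one. The antipode $\bar x$ of a vertex $x$ is
obtained by changing all its coordinates. A walk is
\emph{antipodal} if it leads from some vertex to its antipode.
It is an \emph{antipodal geodesic} if, in addition, its length is
$n$. When the edges are colored, a \emph{color change} of a walk is
a pair of consecutive edges with different colors.

Feder and Subi~\cite{FS} conjectured that every red--blue edge
coloring of $Q_n$ admits an antipodal path with at most one color
change. Leader and Long~\cite{LL} conjectured that the path can be
taken to be a geodesic, and showed that this is equivalent to the
geodesic version of Norine's antipodal-coloring conjecture.
With $r$ colors, coloring edges by their direction forces $r-1$
changes, and the natural extension says that some antipodal geodesic
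always has at most $r-1$ changes. This statement appears in the
problem collection~\cite[Section~8]{Problems} and is posed as a
question by Hollom~\cite[Section~3]{Hollom}.
We prove that already for three colors there is no bound
independent of $n$.

\begin{theorem}\label{thm:main}
For every integer $t\ge1$ there are an integer $n$ and a coloring of
the edges of $Q_n$ with three colors in which every antipodal
geodesic has more than $t$ color changes. The same is true of every
antipodal walk that changes each coordinate at most $t$ times.
\end{theorem}

The conclusion passes to all larger dimensions: pull the coloring
back under a projection and color the new directions arbitrarily.

It is also asked in~\cite{Problems} whether the bound $r-1$ can fail
for paths of unrestricted length. The second assertion of
Theorem~\ref{thm:main} implies that every linear bound fails.

\begin{theorem}\label{thm:paths}
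For every integer $K\ge1$ and all sufficiently large $r$, some cube
has an edge coloring with at most $r$ colors in which every antipodal
path has at least $Kr$ color changes.
\end{theorem}

We do not settle the two-color conjectures of Feder--Subi and
Leader--Long. The construction does show that the antipodal pairs
predicted by Leader and Long can be entirely different for two
colorings of the same cube.

\begin{theorem}\label{thm:pair}
For every integer $t\ge1$, some cube has two red--blue edge
colorings with the following property. If two antipodal vertices are
joined by a geodesic with at most one change in the first coloring,
then every geodesic joining them has more than $t$ changes in the
second.
\end{theorem}

Earlier work has concentrated on two colors. Norine's conjecture
asks for a monochromatic antipodal path when every edge differs in
color from its antipodal image. Its geodesic version was proved for
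$2\le n\le6$ by West and Wise~\cite{WW}, and has been verified by
computer up to $n=8$ by Kirchweger, Peitl, Subercaseaux, and
Szeider~\cite{KPSS}. Feder and Subi~\cite{FS} and
Solt\'esz~\cite{Soltesz} treated colorings with restrictions on
their alternating squares.

A second group of results bounds the number of color changes needed
on an antipodal geodesic. The bound $n/2$ follows from~\cite{LL}.
It was lowered to $(3/8+o(1))n$ by Dvo\v{r}\'ak~\cite{Dvorak},
to $5n/16+6$ in~\cite{KPSS}, and to $(\pi/2+o(1))\sqrt n$ by
Hollom~\cite{Hollom}, who expects his method to extend to more
colors. By Theorem~\ref{thm:main}, no method that extends to three
colors can give a constant.

Topology has been successful for paths of unrestricted length.
After partial results of D\v{z}avoronok~\cite{Dzavoronok}, Wu and
Yang~\cite{WY} proved Norine's conjecture with a chain-level
Borsuk--Ulam obstruction. Djaljapayan~\cite{Djaljapayan} recast
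their proof as a count of intersections. These arguments work with
whole monochromatic components and do not control the length of
the path.

Our cube is a product of one cube $Y$ and many cubes called
registers. The position in $Y$ determines the coloring of the
registers, and certain frequencies in the registers determine the
coloring of $Y$. Along an antipodal geodesic with few color changes
these frequencies hardly move. They also determine a measure on $Y$
that is large near some vertex of the projected geodesic. The
coloring of $Y$ then forces this measure to be large in so many
places that it exceeds its own total mass.

Two ideas are borrowed. We use one register for every function on
$Y$, following the hat-guessing strategy of Butler, Hajiaghayi,
Kleinberg, and Leighton for complete bipartite graphs~\cite{BHKL}.
The function in Lemma~\ref{lem:saw} is a finite sawtooth sum of van
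der Waerden's type~\cite{vdW}, used to lengthen curves in the spirit
of Nash's construction~\cite{Nash}. No result of these papers is
needed in the proofs.

Section~\ref{sec:parts} constructs the registers, the measure, and
the colorings of $Y$. Section~\ref{sec:contradiction} assembles them
and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:paths}
and~\ref{thm:pair} are proved in Section~\ref{sec:consequences}.

\section{Tame walks and the parts of the construction}
\label{sec:parts}

Fix $t\ge1$. Call a walk in a cube \emph{tame} if it is antipodal
and changes each coordinate at most $t$ times. A cube has only
finitely many tame walks.

We identify a cube with its vertex set. A product of cubes is again
a cube, and a walk in the product has a projection to each factor,
obtained by keeping only the steps in that factor. We use two facts
throughout:
\begin{enumerate}
 \item A projection of a tame walk is tame.
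 \item The colors of the retained steps form a subsequence of the
 original sequence of colors, so they have no more changes than the
 original sequence.
\end{enumerate}

Unless a subscript indicates otherwise, $\|\cdot\|$ is the maximum
norm. Lengths, diameters, and Lipschitz constants in $\R^D$ refer to
this norm. The \emph{oscillation} of a real function on a set is its
supremum minus its infimum.

\subsection{One function that controls many coordinates}

A bound on the number of color changes will give a bound on the
oscillation of a single function. For curves of bounded length, one
suitable function controls any number of coordinates.

\begin{lemma}\label{lem:saw}
Let $D\ge1$ be an integer and let $L,\eta>0$. There is a Lipschitz
function $\Phi:\R^D\to\R$ such that every polygonal curve of length
at most $L$ on which $\Phi$ has oscillation at most $2t+3$ has
diameter at most $\eta$.
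\end{lemma}

\begin{proof}
Let $\psi(a)\in[0,1]$ be the distance from $a\in\R$ to $2\Z$.
Choose $\Lambda>\max\{1,\,4/\eta,\,2\cdot4^DL/\eta\}$ and put
\[
 \Phi_0(z)=\sum_{i=1}^D4^{-i}\psi(\Lambda^iz_i),
 \qquad
 \Phi=3\cdot4^D(2t+3)\,\Phi_0.
\]
Consider a curve as in the statement. On it, $\Phi_0$ has
oscillation at most $4^{-D}/3$. Suppose that some coordinate $z_j$
has oscillation greater than $\eta$. Then the range of
$\Lambda^jz_j$ contains at least
$\eta\Lambda^j-2\ge\eta\Lambda^j/2$ intervals between consecutive
integers. Hence there are at least $\eta\Lambda^j/2$ nonoverlapping
arcs of the curve, on each of which $\Lambda^jz_j$ goes from an
integer to an adjacent integer.

Compare the two ends of such an arc. The $j$th term of $\Phi_0$
changes by exactly $4^{-j}$. The later terms change by at most
$4^{-j}/3$ in total, and $\Phi_0$ itself changes by at most
$4^{-j}/3$. Thus the sum of the first $j-1$ terms changes by at
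least $4^{-j}/3$. For $j=1$ this is already impossible. For $j>1$,
that sum has Lipschitz constant at most $\Lambda^{j-1}/3$, so the
arc has length at least $4^{-j}\Lambda^{1-j}$. Adding over the arcs
gives length at least $\eta\Lambda4^{-D}/2>L$, a contradiction.
\end{proof}

\subsection{Registers, and what the third color is used for}
\label{sec:registers}

Put
\[
 k=t+2,\qquad V=\{0,1\}^k,\qquad q=|V|,
\]
and let $\Delta\subset\R^V$ be the simplex of probability vectors.
Let a tolerance $\delta>0$ be given. It will be chosen last, so it
is important that $q$ does not depend on $\delta$.

Take $\Phi$ from Lemma~\ref{lem:saw} with $D=q$, $L=tk$, and
$\eta=\delta$, and choose a positive integer $M\ge\Lip(\Phi)$.
The \emph{register of tolerance $\delta$} is the cube $R=V^M$.
Its $M$ factors are called \emph{cells}. For $w\in R$, let
$\mu_v(w)$ be the proportion of cells equal to $v$, and write
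$\mu(w)=(\mu_v(w))_{v\in V}\in\Delta$.

An edge $e=ww'$ of $R$ changes one cell, say from $u$ to $u'$.
Define
\[
 \varphi(e)=\Phi\Bigl(\frac{\mu(w)+\mu(w')}2\Bigr),
 \qquad
 h_v(e)=\min\{\|u-v\|_1,\|u'-v\|_1\}\quad(v\in V).
\]
Since $\|\mu(w)-\mu(w')\|=1/M$, any two edges $e,e'$ with a common
vertex satisfy
\begin{equation}\label{eq:step}
 |\varphi(e)-\varphi(e')|\le1.
\end{equation}

\begin{lemma}\label{lem:tests}
Consider a tame walk in $R$ with first vertex $w$.
\begin{enumerate}
 \item[(a)] If $\varphi$ has oscillation at most $2t+2$ on its
 edges, then $\|\mu(w')-\mu(w)\|\le\delta$ for all its vertices $w'$.
 \item[(b)] If the parity of $h_v$ changes at most $t$ times along
 it, then $\mu_v(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk has at most $tkM$ steps, so the polygonal curve through the
successive values of $\mu$ has length at most $tk$. Every point of
this curve is within $1/(2M)$ of the midpoint of a segment. Under
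the hypothesis of (a), $\Phi$ therefore has oscillation at most
$2t+3$ on the curve, and Lemma~\ref{lem:saw} applies.

For (b), suppose that some cell starts at $v$. It ends at $\bar v$.
The steps at which it first reaches distance $1,2,\ldots,k$ from $v$
occur in this order and have $h_v=0,1,\ldots,k-1$. Hence the parity
of $h_v$ changes at least $k-1=t+1$ times.
\end{proof}

Either hypothesis alone can be enforced with two colors. The third
color lets us enforce both on the same edges. For $v\in V$, let
$\lambda_v(e)$ be the unique integer such that
\[
 \varphi(e)-1<\lambda_v(e)\le\varphi(e)+1,
 \qquad
 \lambda_v(e)\equiv h_v(e)\pmod2,
\]
and define an edge coloring $c_v$ of $R$ by
\begin{equation}\label{eq:three}
 c_v(e)=\lambda_v(e)\bmod3.
\end{equation}
In the next lemma the coloring may be switched at every step.

\begin{lemma}\label{lem:register}
Let a tame walk in $R$ have first vertex $w$ and edges
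$e_1,\ldots,e_T$, and let $v_1,\ldots,v_T\in V$. Suppose that the
sequence $c_{v_1}(e_1),\ldots,c_{v_T}(e_T)$ has at most $t$ changes.
Then $\|\mu(w')-\mu(w)\|\le\delta$ for every vertex $w'$ of the walk.
If all the $v_i$ equal $v$, then also $\mu_v(w)=0$.
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda_{v_i}(e_i)$. The numbers
$\lambda_i-\varphi(e_i)$ lie in $(-1,1]$, so \eqref{eq:step} gives
$|\lambda_{i+1}-\lambda_i|<3$. Thus $\lambda_{i+1}=\lambda_i$
whenever the two colors agree, and $|\lambda_{i+1}-\lambda_i|\le2$
otherwise. The sequence $(\lambda_i)$ consequently has oscillation
at most $2t$, and the sequence $(\varphi(e_i))$ has oscillation at
most $2t+2$. Now apply Lemma~\ref{lem:tests}(a).

If all the $v_i$ equal $v$, then $h_v(e_i)\equiv\lambda_i\pmod2$.
The sequence $(\lambda_i)$ changes at most $t$ times, so
Lemma~\ref{lem:tests}(b) applies.
\end{proof}

\subsection{What the registers reveal about a walk}

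Choose an integer $N\ge2$ so large that the parameters
\[
 \eps=\frac1{8N},\qquad s=49tN,\qquad B=qs^2
\]
satisfy
\begin{equation}\label{eq:mass}
 (N/2)^3>B.
\end{equation}
This is possible because $B$ is quadratic in $N$. All these numbers
depend only on $t$.

Let $X$ be a product of at most six cubes, called \emph{blocks}.
On a block of dimension $m$, let $\rho$ be Hamming distance divided
by $m$. On a product of blocks, let $\rho$ be the maximum of the
distances in the blocks. By a measure on $X$ we mean a nonnegative
weight function on its vertices. A vertex $x$ is \emph{heavy} for a
measure $\tau$ if
\[
 \tau\bigl(\{u\in X:\rho(u,x)\le2\eps\}\bigr)\ge1.
\]

Let $\mathcal F$ be the set of all functions $f:X\to V$, and put
$\Theta=\Delta^{\mathcal F}$. A point
$\theta=(\theta_f)_{f\in\mathcal F}$ of this compact set will list
the frequencies in a family of registers indexed by $\mathcal F$.
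Call a tame walk $\gamma$ in $X$ \emph{consistent} with $\theta$ if,
for all $f\in\mathcal F$ and $v\in V$,
\begin{equation}\label{eq:consistent}
 f(x)=v\text{ for every vertex $x$ of }\gamma
 \quad\Longrightarrow\quad\theta_f(v)=0.
\end{equation}

\begin{lemma}\label{lem:measure}
There is a continuous map $\theta\mapsto\tau_\theta$ from $\Theta$
to the measures on $X$ of total mass at most $B$ such that every
tame walk consistent with $\theta$ has a vertex that is heavy for
$\tau_\theta$.
\end{lemma}

\begin{proof}
The steps of a tame walk in $X$ have total $\rho$-length at most
$6t$. Mark its first vertex, and then mark in turn each vertex whose
distance from the most recently marked vertex exceeds $\eps$.
At most $1+6t/\eps\le s$ vertices are marked, and every vertex of
the walk is within $\eps$ of a marked one.

No $q$ pairwise vertex-disjoint walks are consistent with the same
$\theta$. Indeed, we could index them as $\gamma_v$, $v\in V$, and
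choose $f$ equal to $v$ on $\gamma_v$ for every $v$. Then
\eqref{eq:consistent} would make every entry of the probability
vector $\theta_f$ zero.

For $P\subseteq X$ with $|P|\le qs$, let $U_P$ be the set of
$\theta\in\Theta$ such that every walk consistent with $\theta$ has
a vertex within $\eps$ of a point of $P$. Consistency with a fixed
walk is a closed condition on $\theta$, and there are finitely many
tame walks. Hence $U_P$ is open in $\Theta$.

These sets cover $\Theta$. Given $\theta$, take a maximal family,
possibly empty, of pairwise vertex-disjoint walks consistent with
$\theta$, and let $P$ consist of their marked vertices. Then
$|P|\le qs$. Every consistent walk meets a member of the family, so
$\theta\in U_P$.

Choose a partition of unity for this finite cover, that is,
continuous functions $\pi_P:\Theta\to[0,1]$ with sum one such that
$\pi_P$ vanishes outside $U_P$. Define
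\[
 \tau_\theta(u)=s\sum_{P\ni u}\pi_P(\theta)\qquad(u\in X).
\]
This is continuous in $\theta$ and has total mass at most $qs^2=B$.

Let $\gamma$ be consistent with $\theta$. Every $P$ with
$\pi_P(\theta)>0$ has a point within $\eps$ of a vertex of $\gamma$,
and hence within $2\eps$ of a marked vertex of $\gamma$. The union
of the closed balls of radius $2\eps$ about these marked vertices
therefore has mass at least $s$. There are at most $s$ balls, so one
of them has mass at least one.
\end{proof}

\subsection{The local obstruction: counting mass in three blocks}
\label{sec:trap}

We now construct a cube $Y=Y_1\times Y_2\times Y_3$ and, for every
measure on $Y$ of mass at most $B$, a two-coloring that obstructs
all tame walks through heavy vertices. Write
$Y_{<j}=Y_1\times\cdots\times Y_{j-1}$, and let $u_{<j}$ be the
projection of $u\in Y$ to $Y_{<j}$. The empty product $Y_{<1}$ is a
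single point.

The blocks are chosen in order. Once $Y_{<j}$ is known, take
$\Phi_j:\R^{Y_{<j}}\to\R$ from Lemma~\ref{lem:saw} with
\[
 D=|Y_{<j}|,\qquad L=tB/\eps,\qquad\eta=1/2.
\]
Then let $Y_j$ be a cube whose dimension $m_j$ is a positive
multiple of $N$ satisfying
\begin{equation}\label{eq:dimension}
 \Lip(\Phi_j)\,\frac{B}{\eps m_j}\le\frac14.
\end{equation}
Finally, fix $\beta>0$ such that $\beta\Lip(\Phi_j)\le1/4$ for
$j=1,2,3$.

Let $g:[0,\infty)\to[0,1]$ equal $1$ on $[0,2\eps]$, equal $0$ on
$[3\eps,\infty)$, and be linear in between. For a measure $\tau$ on
$Y$ of mass at most $B$, define $H_{j,\tau}:Y_j\to\R^{Y_{<j}}$ by
\[
 H_{j,\tau}(z)_p=
 \sum_{\substack{u\in Y\\ \rho(u_{<j},p)\le2\eps}}
 \tau(u)\,g\bigl(\rho(u_j,z)\bigr)
 \qquad(p\in Y_{<j}).
\]
Since $g$ is bounded by $1$ and has Lipschitz constant $1/\eps$,
\begin{align}
 \|H_{j,\tau}(z)-H_{j,\tau}(z')\|&\le(B/\eps)\,\rho(z,z'),
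 \label{eq:position}\\
 \|H_{j,\tau}(z)-H_{j,\tau'}(z)\|&\le\|\tau-\tau'\|_1.
 \label{eq:parameter}
\end{align}
If an edge $e$ of $Y$ changes the $j$th block from $z$ to $z'$, put
\[
 a_\tau(e)=
 \Phi_j\Bigl(\frac{H_{j,\tau}(z)+H_{j,\tau}(z')}2\Bigr),
 \qquad
 \chi_\tau(e)=\lfloor a_\tau(e)\rfloor\bmod2.
\]

\begin{proposition}\label{prop:trap}
Let $\gamma$ be a tame walk in $Y$ with edges $e_1,\ldots,e_T$.
Let $\tau,\tau_1,\ldots,\tau_T$ be measures on $Y$ of mass at most
$B$, with $\|\tau_i-\tau\|_1\le\beta$ for every $i$. If $\gamma$ has
a vertex that is heavy for $\tau$, then the sequence
$\chi_{\tau_1}(e_1),\ldots,\chi_{\tau_T}(e_T)$ has more than $t$
changes.
\end{proposition}

\begin{proof}
Suppose that there are at most $t$ changes, and let $\gamma_j$ be
the projection of $\gamma$ to $Y_j$. We first show that
\begin{equation}\label{eq:frozen}
 \|H_{j,\tau}(z)-H_{j,\tau}(z')\|\le\frac12
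 \qquad\text{for all vertices $z,z'$ of $\gamma_j$}.
\end{equation}
Fix $j$ and consider the polygonal curve through the successive
values of $H_{j,\tau}$ on $\gamma_j$. It has at most $tm_j$
segments. By \eqref{eq:position}, each has length at most
$B/(\eps m_j)$, so the curve has length at most $tB/\eps$.

Restrict attention to the steps $e_i$ in the block $Y_j$. By
\eqref{eq:dimension}, the values of $a_\tau$ at two successive such
steps differ by at most $1/4$. By \eqref{eq:parameter} and the
choice of $\beta$, we have
$|a_{\tau_i}(e_i)-a_\tau(e_i)|\le1/4$. Successive values
$a_{\tau_i}(e_i)$ thus differ by at most $3/4$. Their integer parts
are equal when the colors agree and differ by one otherwise. Hence
these values have oscillation at most $t+1$. Every value of $\Phi_j$
on the curve is within $1/2$ of one of them, so $\Phi_j$ has
oscillation at most $t+2$ on the curve. Lemma~\ref{lem:saw} gives
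\eqref{eq:frozen}.

Let $y=(y_1,y_2,y_3)$ be a heavy vertex of $\gamma$, and put
\[
 b_j=\tau\bigl(\{u\in Y:\rho(u_i,y_i)\le2\eps
 \text{ for }1\le i\le j\}\bigr)\qquad(0\le j\le3).
\]
Then $b_3\ge1$ and $b_0\le B$. We claim that
\begin{equation}\label{eq:growth}
 b_j\ge1\quad\Longrightarrow\quad b_{j-1}\ge\frac N2\,b_j
 \qquad(1\le j\le3).
\end{equation}
Take $p=y_{<j}$. The definition of $H_{j,\tau}$ gives
$H_{j,\tau}(y_j)_p\ge b_j$. By \eqref{eq:frozen}, every vertex $z$
of $\gamma_j$ therefore satisfies
\[
 H_{j,\tau}(z)_p\ge b_j-\frac12\ge\frac{b_j}2.
\]
Since $\gamma_j$ is antipodal and $N$ divides $m_j$, it has vertices
$z_1,\ldots,z_N$ at $\rho$-distances $1/N,2/N,\ldots,1$ from its
first vertex. Any two of them are at least $1/N=8\eps$ apart. For
each $u$, at most one of the numbers $g(\rho(u_j,z_i))$,
$1\le i\le N$, is then nonzero. Consequently,
\[
 b_{j-1}\ge\sum_{i=1}^NH_{j,\tau}(z_i)_p\ge\frac N2\,b_j,
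\]
which proves \eqref{eq:growth}.

As $N\ge2$, we may apply \eqref{eq:growth} for $j=3,2,1$ in turn.
This gives $B\ge b_0\ge(N/2)^3$, contrary to \eqref{eq:mass}.
\end{proof}

\section{The contradiction}
\label{sec:contradiction}

The parameters $q,N,\eps,B$, the cube $Y$, and the number $\beta$
have been fixed in terms of $t$ alone. Only the tolerance of the
registers remains to be chosen.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:measure} with $X=Y$. Since $\Theta$ is compact,
there is $\delta>0$ such that
\begin{equation}\label{eq:uniform}
 \|\theta-\theta'\|\le\delta
 \quad\Longrightarrow\quad
 \|\tau_\theta-\tau_{\theta'}\|_1\le\beta.
\end{equation}
Let $R$ be the register of tolerance $\delta$, and consider the cube
\[
 Q=Y\times R^{\mathcal F}.
\]
Write its vertices as $(y,w)$, where $w=(w_f)_{f\in\mathcal F}$, and
put $\theta(w)=(\mu(w_f))_{f\in\mathcal F}$. Color its edges with
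$0,1,2$ as follows.
\begin{enumerate}
 \item An edge at $(y,w)$ that moves $w_f$ along an edge $e$ of $R$
 has color $c_{f(y)}(e)$.
 \item An edge at $(y,w)$ that moves $y$ along an edge $e$ of $Y$
 has color $\chi_{\tau_{\theta(w)}}(e)$.
\end{enumerate}
Both ends of an edge give it the same color, because $y$ is
unchanged in the first case and $w$ is unchanged in the second.

Suppose that a tame walk in $Q$ has at most $t$ color changes. Let
$\gamma$ be its projection to $Y$, and let $\theta^0$ be the value
of $\theta(w)$ at its first vertex. Apply Lemma~\ref{lem:register}
to its projection to each register. The first conclusion of that
lemma gives $\|\theta(w)-\theta^0\|\le\delta$ throughout the walk.
By \eqref{eq:uniform}, every vertex $(y,w)$ of the walk satisfies
\begin{equation}\label{eq:close}
 \|\tau_{\theta(w)}-\tau_{\theta^0}\|_1\le\beta.
\end{equation}

If $f$ has the constant value $v$ on $\gamma$, then every step in
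the register indexed by $f$ is colored by $c_v$. The second
conclusion of Lemma~\ref{lem:register} gives $\theta^0_f(v)=0$.
Thus $\gamma$ is consistent with $\theta^0$, and by
Lemma~\ref{lem:measure} it has a vertex that is heavy for
$\tau_{\theta^0}$.

Proposition~\ref{prop:trap} and \eqref{eq:close} now show that the
steps in $Y$ alone have more than $t$ color changes. This is a
contradiction. Every antipodal geodesic is tame, so both assertions
of the theorem follow.
\end{proof}

\section{Unrestricted paths and pairs of colorings}
\label{sec:consequences}

\subsection{Excluding one sequence of colors at a time}

Say that a walk \emph{follows} a word $W=W_1\cdots W_m$ if it is a
concatenation of $m$ monochromatic walks, possibly of length zero,
with colors $W_1,\ldots,W_m$. In a product of colored cubes, give
each edge the color of its projection to the factor that it changes.
If a walk in the product follows $W$, so do all its projections.
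Different words can therefore be excluded in different factors.
Also, if every color class is a matching, each monochromatic piece
of a walk can be shortened to at most one edge without moving its
ends.

These remarks already disprove the exact bound $r-1$, even for
paths. In $Q_3$, give the third direction color $b$. Give the first
two directions colors $a,c$ on the face $x_3=0$, and colors $c,a$ on
the face $x_3=1$. The color classes are matchings, and three
consecutive edges colored $a,b,c$ or $c,b,a$ repeat a direction.
Hence no antipodal walk follows $abc$, $cba$, or a word without $b$.
The product of three such cubes, one for each choice of the middle
color $b$, is a three-coloring of $Q_9$ in which every antipodal
path has at least three changes. For longer words we use
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $c$ be a coloring of $Q_n$ with colors $0,1,2$ given by
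Theorem~\ref{thm:main} for $t=6K$. Let $W$ be any word of length
$Kr$ over $\{1,\ldots,r\}$. We construct a coloring $c_W$ of $Q_n$
in which no antipodal walk follows $W$.

At least $r/2$ letters occur at most $2K$ times in $W$. For two such
letters $a<b$, delete all other letters from $W$ and replace $a,b$
by $0,1$. Call the result the pattern of the pair. It is a binary
word of length at most $4K$. If $r$ is sufficiently large in terms
of $K$, Ramsey's theorem gives $3n$ of these letters all of whose
pairs have the same pattern. Split them, in increasing order, into
groups $A_0,A_1,A_2$ of size $n$.

For $j\in\{0,1,2\}$ and $1\le i\le2K$, let $S_{j,i}$ be the set,
possibly empty, of positions in $W$ that hold the $i$th occurrence
of a letter of $A_j$. Since all patterns agree, for $j\ne j'$ each
set $S_{j,i}$ lies wholly before or wholly after each set
$S_{j',i'}$. Delete the letters outside $A_0\cup A_1\cup A_2$, and
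replace each remaining letter by the index of its group. Every
$S_{j,i}$ is then contained in a single constant run, so the
resulting word has at most $6K$ runs.

If an edge has direction $l$ and color $j$ in $c$, let its color in
$c_W$ be the $l$th letter of $A_j$. The color classes of $c_W$ are
matchings. An antipodal walk following $W$ could thus be shortened
to an antipodal walk whose sequence of $c_W$-colors is a subsequence
of $W$. Each direction uses at most three letters, so this walk
would change each coordinate at most $6K$ times. It would also have
fewer than $6K$ changes in $c$, contrary to the choice of $c$.

Take the product of the colored cubes $(Q_n,c_W)$ over all words $W$
of length $Kr$. An antipodal path with fewer than $Kr$ color changes
follows one of these words. Its projection to the corresponding
factor is an antipodal walk following the same word, which is
impossible.
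\end{proof}

\subsection{Separating the two tasks of a register}

With two colorings available, each can enforce one hypothesis of
Lemma~\ref{lem:tests}, and the third color in \eqref{eq:three} is no
longer needed.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Apply Lemma~\ref{lem:measure} to $X=Y\times Y$, which has six
blocks. Choose $\delta$ as in \eqref{eq:uniform}, let $R$ be the
register of tolerance $\delta$, and work in
$X\times R^{\mathcal F}$. Write its vertices as $(x,w)$ and define
$\theta(w)$ as before. Let $\tau^1_\theta,\tau^2_\theta$ be the
marginals of $\tau_\theta$ on the two copies of $Y$. Identify red
and blue with $0$ and $1$.

In the first coloring, all edges in the first copy of $Y$ are red,
and all edges in the second copy are blue. An edge at $(x,w)$ that
moves $w_f$ along $e$ has color $h_{f(x)}(e)\bmod2$.

In the second coloring, an edge at $(x,w)$ that moves the $i$th copy
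of $Y$ along $e$ has color $\chi_{\tau^i_{\theta(w)}}(e)$. An edge
that moves a register along $e$ has color
$\lfloor\varphi(e)\rfloor\bmod2$.

Suppose that two antipodal geodesics start at the same vertex, that
the first has at most one change in the first coloring, and that the
second has at most $t$ changes in the second coloring. Let
$\theta^0$ be the value of $\theta(w)$ at their common first vertex.

Let $\gamma$ be the projection of the first geodesic to $X$. By
Lemma~\ref{lem:tests}(b), it is consistent with $\theta^0$. It
therefore has a vertex $(y^1,y^2)$ that is heavy for
$\tau_{\theta^0}$, and then each $y^i$ is heavy for
$\tau^i_{\theta^0}$. Having at most one color change, $\gamma$
finishes one copy of $Y$ before it starts the other. Hence, for some
$i$, the vertex $y^i$ is an end of the projection of $\gamma$ to the
$i$th copy. The two geodesics have the same ends, so $y^i$ also lies
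on the projection of the second geodesic to that copy.

Along the second geodesic, \eqref{eq:step} shows that
$\lfloor\varphi\rfloor$ changes at most $t$ times in each register,
and by one each time. Thus $\varphi$ has oscillation at most $t+1$
there, and Lemma~\ref{lem:tests}(a) keeps $\theta(w)$ within
$\delta$ of $\theta^0$. Taking marginals does not increase
$\|\cdot\|_1$, so
\[
 \|\tau^i_{\theta(w)}-\tau^i_{\theta^0}\|_1\le\beta
\]
throughout the second geodesic. By Proposition~\ref{prop:trap}, its
steps in the $i$th copy of $Y$ have more than $t$ color changes,
a contradiction.
\end{proof}

\end{document}
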